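\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsfonts}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Lat}{\operatorname{Lat}}

\begin{document}
\title{Universality of the logmodular subalgebras in infinite dimensional $C^*$-algebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every unital operator algebra is a corner of a logmodular algebra, and that every unital subalgebra of $M_n(\CC)$ is a corner of a logmodular subalgebra of the unitized compact operators. We then find the exact scope of Juschenko's triangularity theorem \cite{Ju} among separable unital $C^*$-algebras. Every logmodular subalgebra of $\B$ has totally ordered invariant subspaces in every irreducible representation of $\B$ if and only if all irreducible representations of $\B$ are finite dimensional.
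\end{abstract}

\section{Introduction}

Suppose that $\A$ is a closed subalgebra of a unital $C^*$-algebra $\B$ and that $1\in\A$. Following Blecher and Labuschagne \cite{BL}, we call $\A$ \textit{logmodular} in $\B$ if each positive invertible element of $\B$ is a norm limit of elements $g^*g$ with $g,g^{-1}\in\A$. If no limit is needed, $\A$ is said to have \textit{factorization}. The standard non-commutative examples are all triangular in some sense: block upper triangular matrices, nest algebras, and Arveson's finite maximal subdiagonal algebras.

V.~Paulsen and M.~Raghupathi \cite{PR} pointed to the shortage of examples as a limitation of the theory, and conjectured that the block upper triangular algebras are the only ones in $M_n(\CC)$, up to unitary equivalence. This was proved by K.~Juschenko \cite{Ju}. Later work found the same rigidity in von Neumann algebras. B.~V.~R.~Bhat and M.~Kumar \cite{BK} showed that the projections of a separably acting von Neumann algebra which are invariant under a logmodular subalgebra commute, and that in a factor they are totally ordered. F.~Jia and G.~Ji \cite{JJ} showed that a weakly closed subalgebra of $B(\h)$, $\h$ separable, with factorization, or only with partial factorization, is a nest algebra. These results suggest that logmodularity forces a triangular structure. However, they do not apply to $C^*$-algebras that are not weakly closed, not even to the unitized compact operators.

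We show that for $C^*$-algebras the opposite is true. By Theorem \ref{corner}, \textit{every} unital operator algebra is a corner of a logmodular algebra, and the two algebras have isomorphic lattices of invariant subspaces. The construction preserves separability, and for subalgebras of $M_n(\CC)$ it takes place inside the unitized compact operators. If separability is dropped, logmodularity can be strengthened to factorization, see Theorem \ref{exact}. In Theorem \ref{main} we transfer these examples to an arbitrary separable unital $C^*$-algebra $\B$ with an infinite dimensional irreducible representation. For every $n$, the lattice of \textit{all} unital subalgebras of $M_n(\CC)$ occurs as an interval of logmodular subalgebras of $\B$. This applies, for instance, to UHF algebras, Cuntz algebras, irrational rotation algebras and reduced $C^*$-algebras of non-abelian free groups of finite rank. Together with \cite{Ju} it gives the characterization stated in the abstract, see Corollary \ref{dichotomy}.

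The construction absorbs a similarity by shifting along a slowly varying sequence of direct summands. Ideas of this kind are familiar from Berg's technique \cite{Be} and from the similarity theory of nests \cite{Da1}. The transfer to other $C^*$-algebras rests on Glimm's lemma and Kadison's transitivity theorem.

The main question of \cite{PR} is whether contractive representations of logmodular algebras are always completely contractive. We do not decide it. Corollary \ref{cc} shows that the answer is affirmative for the algebras of Theorem \ref{corner}, even when it is negative for their corners.

Our notation is as follows. Unless stated otherwise, subalgebras are closed and contain the unit. We write $\A^{-1}$ for the invertible group of $\A$, $\B_{++}$ for the set of positive invertible elements of $\B$, and $\Lat\A$ for the lattice of closed invariant subspaces of an algebra of operators $\A$. Matrix units are denoted by $E_{i,j}$. The compact operators on $\h$ are denoted by $K(\h)$, and $\K^+=\CC1+K(\ell^2)$. More generally, $J^+$ is the $C^*$-algebra obtained by adjoining a new unit to $J$. An inclusion $\A\subseteq\B$ is a \textit{corner} of $\A'\subseteq\B'$ if for some orthogonal projection $p\in\A'$ there is a $*$-isomorphism of $p\B'p$ onto $\B$ which carries $p\A'p$ onto $\A$.

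\section{Logmodular algebras with a prescribed corner.}

Fix a unital $C^*$-algebra $\B$. For each $n\geq1$ choose a dense subset $\s_n$ of $M_n(\B)_{++}$, with $1\in\s_1$. If $\B$ is separable we take every $\s_n$ countable. Put
$$\Lambda=\{(n,s,j): n\geq 1,\ s\in\s_n,\ j\geq1\}.$$
The elements of $\Lambda$ will be called \textit{blocks}. For $\lambda=(n,s,j)$ put $n_\lambda=n$ and $s_\lambda=s$. Thus each $s\in\s_n$ is attached to infinitely many blocks. Let $I$ be the disjoint union of the sets $\{1,\ldots,n_\lambda\}$, $\lambda\in\Lambda$, and let
$$\widehat\B=\big(\B\otimes K(\ell^2(I))\big)^+ .$$
We denote by $o$ both the block $(1,1,1)$ and its only coordinate in $I$.

For a finite set $F\subset\Lambda$ let $P_F\in\widehat\B$ be the projection onto the coordinates of the blocks in $F$, and let $n_F=\sum_{\lambda\in F}n_\lambda$. We identify $P_F\widehat\B P_F$ with $M_{n_F}(\B)$. Given a subalgebra $\A\subseteq\B$, put
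$$s_F=\bigoplus_{\lambda\in F}s_\lambda,\qquad \A_F=s_F\,M_{n_F}(\A)\,s_F^{-1}.$$
If $F\subseteq G$, then $P_F$ commutes with $s_G$, so $P_F\in\A_G$ and $P_F\A_GP_F=\A_F\subseteq\A_G$. Therefore
$$\widehat\A=\CC1+\overline{\textstyle\bigcup_F\A_F}$$
is a subalgebra of $\widehat\B$, and
\begin{equation}\label{corners}
P_F\in\widehat\A,\qquad P_F\widehat\A P_F=\A_F,\qquad P_{\{o\}}\widehat\A P_{\{o\}}=\A .
\end{equation}
The smallest of these algebras is $\widehat\CC$, which corresponds to $\A=\CC1$. We establish their properties in four lemmas.

\begin{lemma}\label{path}
Let $x,w\in M_n(\B)_{++}$ and $\varepsilon>0$. There are $x_1,\ldots,x_m\in\s_n$ such that, with $x_0=x_{m+1}=x$,
$$\|x_0^{-1}x_1^2x_0^{-1}-w\|<\varepsilon\quad\text{and}\quad\|x_k^{-1}x_{k+1}^2x_k^{-1}-1\|<\varepsilon\ \text{ for }1\leq k\leq m.$$
\end{lemma}
\begin{proof}
Put $y(t)=(1-t)(xwx)^{1/2}+tx$ for $0\leq t\leq1$. This is a path in $M_n(\B)_{++}$ with $x^{-1}y(0)^2x^{-1}=w$ and $y(1)=x$. The function $(t,t')\mapsto y(t)^{-1}y(t')^2y(t)^{-1}$ is uniformly continuous on $[0,1]^2$ and equals $1$ on the diagonal. Hence for large $m$ the elements $x_k=y(\frac{k-1}{m})$, $1\leq k\leq m$, satisfy the required inequalities. The inequalities are strict, so they still hold after $x_1,\ldots,x_m$ are moved slightly into the dense set $\s_n$.
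\end{proof}

\begin{lemma}\label{logmod}
The algebra $\widehat\CC$ is logmodular in $\widehat\B$.
\end{lemma}
\begin{proof}
Let $w\in\widehat\B_{++}$. After multiplying by a positive scalar we may assume that $w-1\in\B\otimes K(\ell^2(I))$. Then $w$ is the limit of the elements $P_FwP_F+(1-P_F)$. So it is enough to consider
$$w=w_F+(1-P_F),\qquad w_F\in M_n(\B)_{++},\qquad n=n_F.$$
Given $\varepsilon>0$, apply Lemma \ref{path} to $x=s_F$ and $w_F$. There are distinct blocks $\lambda_1,\ldots,\lambda_m\notin F$ with $n_{\lambda_k}=n$ and $s_{\lambda_k}=x_k$. Let $G=F\cup\{\lambda_1,\ldots,\lambda_m\}$. Identify $P_G\widehat\B P_G$ with $M_{m+1}(\CC)\otimes M_n(\B)$, where the index $0$ corresponds to $F$ and the index $k$ to $\lambda_k$. Then $s_G=\sum_{k=0}^mE_{k,k}\otimes x_k$.

Consider the cyclic shift $U=\sum_{k=0}^mE_{k+1,k}\otimes1_n$, with indices taken modulo $m+1$, and put
$$g=s_GUs_G^{-1}+(1-P_G)=\sum_{k=0}^mE_{k+1,k}\otimes x_{k+1}x_k^{-1}+(1-P_G).$$
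Since $U$ is a scalar unitary matrix, both $g$ and $g^{-1}=s_GU^*s_G^{-1}+(1-P_G)$ belong to $\widehat\CC$. Finally,
$$g^*g=\sum_{k=0}^mE_{k,k}\otimes x_k^{-1}x_{k+1}^2x_k^{-1}+(1-P_G),$$
and so $\|g^*g-w\|<\varepsilon$.
\end{proof}

\begin{lemma}\label{interval}
Every subalgebra $\X$ with $\widehat\CC\subseteq\X\subseteq\widehat\B$ has the form $\widehat\A$ for a unique subalgebra $\A\subseteq\B$.
\end{lemma}
\begin{proof}
Uniqueness follows from (\ref{corners}). Since $P_{\{o\}}\in\X$, the set $\A=P_{\{o\}}\X P_{\{o\}}$ is a subalgebra of $\B$, and it is contained in $\X$. Let $F$ be a finite set containing $o$. The elements $v_{ij}=s_FE_{i,j}s_F^{-1}$, where $i,j$ run over the coordinates of $F$, belong to $\widehat\CC$. Write an element of $P_F\widehat\B P_F$ as $x=s_F[x_{ij}]s_F^{-1}$ with $x_{ij}\in\B$. Since $s_o=1$, we have
$$v_{oi}\,x\,v_{jo}=x_{ij}\otimes E_{o,o},\qquad x=\sum_{i,j}v_{io}\,(x_{ij}\otimes E_{o,o})\,v_{oj}.$$
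Thus $x\in\X$ if and only if all $x_{ij}$ are in $\A$. In other words, $P_F\X P_F=\A_F\subseteq\X$, and in particular $\widehat\A\subseteq\X$. Conversely, an element of $\X$ is the sum of a scalar and an element $x\in\X\cap(\B\otimes K(\ell^2(I)))$, and $x=\lim_FP_FxP_F\in\widehat\A$.
\end{proof}

If $\B$ acts unitally on $\h$, then $\widehat\B$ acts on $\h\otimes\ell^2(I)=\bigoplus_\lambda\h^{n_\lambda}$. For a closed subspace $M\subseteq\h$ put $\widehat M=\bigoplus_\lambda s_\lambda M^{n_\lambda}$.

\begin{lemma}\label{lattice}
The map $M\mapsto\widehat M$ is an order isomorphism of $\Lat\A$ onto $\Lat\widehat\A$.
\end{lemma}
\begin{proof}
If $M\in\Lat\A$, then $P_F\widehat M=s_FM^{n_F}$ is invariant under $\A_F$ for every $F$. Hence $\widehat M\in\Lat\widehat\A$. Also $P_{\{o\}}\widehat M=M$, so the map is an order embedding.

Let $L\in\Lat\widehat\A$. By (\ref{corners}), $L$ reduces every $P_F$, and $M=P_{\{o\}}L$ belongs to $\Lat\A$. For $F\ni o$ the subspace $s_F^{-1}P_FL$ of $\h^{n_F}$ is invariant under $M_{n_F}(\CC)$, and its $o$-th coordinate is $M$. Therefore it equals $M^{n_F}$. So $P_FL=P_F\widehat M$ for all such $F$, and $L=\widehat M$.
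\end{proof}

A subalgebra that contains a logmodular subalgebra is itself logmodular. Combining this with (\ref{corners}) and the lemmas, we obtain our first theorem.

\begin{theorem}\label{corner}
Let $\B$ be a unital $C^*$-algebra. The map $\A\mapsto\widehat\A$ is an order isomorphism from the set of all subalgebras of $\B$ onto the set of all subalgebras of $\widehat\B$ containing $\widehat\CC$. For every $\A$:
\begin{enumerate}
\item $\widehat\A$ is logmodular in $\widehat\B$;
\item $\A\subseteq\B$ is a corner of $\widehat\A\subseteq\widehat\B$;
\item if $\B$ acts unitally on a Hilbert space, then $\Lat\widehat\A$ is isomorphic to $\Lat\A$.
\end{enumerate}
If $\B$ is separable, then so is $\widehat\B$. If $\B=M_n(\CC)$, then $\widehat\B$, acting on $\CC^n\otimes\ell^2(I)$, is unitarily equivalent to $\K^+$.
\end{theorem}

For example, take $\B=M_2(\CC)$. Then $\widehat\CC$ is a logmodular subalgebra of $\K^+$ whose invariant subspaces form a copy of the lattice of all subspaces of $\CC^2$.

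The tridisc algebra has a contractive representation that is not completely contractive \cite{Pa}. The next corollary shows that such representations of a corner give no counterexample to the question of \cite{PR}.

\begin{corollary}\label{cc}
For every $\A$, each unital contractive homomorphism $\pi:\widehat\A\rightarrow B(\h)$ is completely contractive.
\end{corollary}
\begin{proof}
On the $C^*$-algebra $\widehat\A\cap\widehat\A^*$ the map $\pi$ is a $*$-homomorphism. Let $\pi^{(k)}$ be the $k$-th amplification of $\pi$. By density it is enough to estimate $\pi^{(k)}(a)$ for $a=\alpha\otimes(1-P_F)+b$, where $\alpha\in M_k(\CC)$ and $b\in M_k(\A_F)$. Here $\|a\|=\max(\|\alpha\|,\|b\|)$, and $\pi^{(k)}(a)$ is the orthogonal direct sum of $\alpha\otimes(1-\pi(P_F))$ and $\pi^{(k)}(b)$. So we only need to show that $\|\pi^{(k)}(b)\|\leq\|b\|$.

Choose pairwise disjoint sets $F_1,\ldots,F_k\subset\Lambda\setminus F$ and bijections $F\rightarrow F_i$ that preserve $n_\lambda$ and $s_\lambda$. Let $W_i$ be the corresponding scalar partial isometry from $P_F$ to $P_{F_i}$. It commutes with $s_{F\cup F_i}$, so $W_i,W_i^*\in\widehat\A$. The row $W=(W_1,\ldots,W_k)$ satisfies $W^*W=1_k\otimes P_F$, and the row $R=(\pi(W_1),\ldots,\pi(W_k))$ is a contraction. Now $WbW^*\in\widehat\A$ and $b=W^*(WbW^*)W$. Hence
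$$\|\pi^{(k)}(b)\|=\|R^*\pi(WbW^*)R\|\leq\|WbW^*\|\leq\|b\|.\qedhere$$
\end{proof}

To obtain exact factorization we use a bilateral shift in place of the cyclic one.

\begin{lemma}\label{step}
Every inclusion $\A\subseteq\B$ is a corner of an inclusion $\A'\subseteq\B'$, with corner projection $p$, such that for each $w\in\B_{++}$ there is $g\in(\A')^{-1}$ with $g^*g=w+(1-p)$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the set obtained from $\B_{++}\times\mathbb{Z}$ by identifying all the points $(w,0)$ to a single point $o$. Put $t_{(w,k)}=w^{1/2}$ for $k\geq1$ and $t_{(w,k)}=1$ for $k\leq0$. Let $\B'=\B\otimes_{\min}B(\ell^2(\Omega))$ and $p=1\otimes E_{o,o}$. Consider the elements of $\B'$ whose matrix $[x_{ij}]_{i,j\in\Omega}$ has finitely many non-zero entries in each row and each column and satisfies $x_{ij}\in t_i\A t_j^{-1}$ for all $i,j$. They form a unital algebra, and we let $\A'$ be its closure. Since $t_o=1$, we have $p\in\A'$ and $p\A'p=\A\otimes E_{o,o}$.

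Given $w\in\B_{++}$, let $\theta$ be the permutation of $\Omega$ that sends $(w,k)$ to $(w,k+1)$ for all $k\in\mathbb{Z}$ and fixes the other points. Let $U$ be the corresponding unitary on $\ell^2(\Omega)$, and put
$$g=(1\otimes U)\big(w^{1/2}\otimes E_{o,o}+1-p\big).$$
Then $g^*g=w\otimes E_{o,o}+1-p$. The non-zero entries of $g$ are $t_{\theta(i)}t_i^{-1}$ in the positions $(\theta(i),i)$. Those of $g^{-1}$ are $t_it_{\theta(i)}^{-1}$ in the positions $(i,\theta(i))$. Thus $g,g^{-1}\in\A'$.
\end{proof}

\begin{theorem}\label{exact}
Every inclusion $\A\subseteq\B$ is a corner of an inclusion with factorization.
\end{theorem}
\begin{proof}
We define inclusions $\A_\alpha\subseteq\B_\alpha$, with unit $p_\alpha$, for the ordinals $\alpha\leq\omega_1$. Start with $\A_0=\A$ and $\B_0=\B$. At a successor step apply Lemma \ref{step}, and regard $\B_\alpha$ as the corner $p_\alpha\B_{\alpha+1}p_\alpha$. At a limit ordinal $\alpha$ put
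$$\B_\alpha=\Big(\overline{\textstyle\bigcup_{\beta<\alpha}\B_\beta}\Big)^+,\qquad\A_\alpha=\CC p_\alpha+\overline{\textstyle\bigcup_{\beta<\alpha}\A_\beta}.$$
By induction, $p_\beta\B_\alpha p_\beta=\B_\beta$ and $p_\beta\A_\alpha p_\beta=\A_\beta$ whenever $\beta\leq\alpha$. In particular $\A\subseteq\B$ is a corner of $\A_{\omega_1}\subseteq\B_{\omega_1}$.

A countable set of countable ordinals is bounded in $\omega_1$, so $\bigcup_{\beta<\omega_1}\B_\beta$ is already closed. Hence every positive invertible element of $\B_{\omega_1}$ has the form $c\,(w+1-p_\beta)$ with $c>0$, $\beta<\omega_1$ and $w\in(\B_\beta)_{++}$. Take $g\in\A_{\beta+1}^{-1}$ with $g^*g=w+p_{\beta+1}-p_\beta$. Then $c^{1/2}(g+1-p_{\beta+1})$ is the required factor.
\end{proof}

\section{Logmodular subalgebras in separable $C^*$-algebras.}

From here until Theorem \ref{main}, $\B$ is a separable unital $C^*$-algebra and $\sigma$ is an irreducible representation of $\B$ on an infinite dimensional Hilbert space $\h$. We will find a subspace of $\h$ along which every logmodular subalgebra of $\K^+$ can be pulled back to $\B$. Besides Kaplansky's density theorem, we use the following standard facts.
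\begin{enumerate}
\item[(R)] A separable $C^*$-algebra with only one irreducible representation, up to unitary equivalence, is isomorphic to the algebra of compact operators on some Hilbert space (Rosenberg \cite{Ro}).
\item[(G)] Let $\C\subseteq B(\h)$ be a separable $C^*$-algebra containing $1$, and let $\varphi$ be a state on $\C$ that vanishes on $\C\cap K(\h)$. Then $\varphi$ is the weak$^*$ limit of the vector states of a weakly null sequence of unit vectors (Glimm, see \cite[Lemma II.5.1]{Da2}).
\item[(K)] If $\rho$ is an irreducible representation of $\B$ and $\xi,\eta$ are vectors of the same norm, then $\rho(u)\xi=\eta$ for some unitary $u\in\B$. If $\varphi$ is a pure state and $N=\{b:\varphi(b^*b)=0\}$, then $\ker\varphi=N+N^*$ (Kadison, see \cite[Theorems 5.2.2 and 5.3.4]{Mu}).
\end{enumerate}

\begin{lemma}\label{glimm}
There exist an irreducible representation $\rho$ of $\B$ not equivalent to $\sigma$, a unit vector $\zeta$ in the space of $\rho$, and a non-surjective isometry $V:\ell^2\rightarrow\h$, such that $\sigma(b)V$ is compact for every $b$ in the left ideal
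$$N=\{b\in\B:\rho(b)\zeta=0\}.$$
\end{lemma}
\begin{proof}
The algebra $\sigma(\B)$ is separable, unital and infinite dimensional. By (R) it has an irreducible representation $\rho_0$ that is not equivalent to the identity representation. If $\sigma(\B)\cap K(\h)\neq0$, then $\sigma(\B)\supseteq K(\h)$, and every irreducible representation of $\sigma(\B)$ that is non-zero on $K(\h)$ is equivalent to the identity one. So in all cases $\rho_0$ vanishes on $\sigma(\B)\cap K(\h)$. Put $\rho=\rho_0\circ\sigma$, and let $\zeta$ be any unit vector in its space.

By (G) there is a weakly null sequence of unit vectors $\xi_i\in\h$ with $\langle\sigma(b)\xi_i,\xi_i\rangle\rightarrow\langle\rho(b)\zeta,\zeta\rangle$ for all $b\in\B$. After passing to a subsequence, the Gram--Schmidt process changes these vectors by a norm null sequence, so we may assume that they are orthonormal. For $b\in N$ we have $\|\sigma(b)\xi_i\|\rightarrow\|\rho(b)\zeta\|=0$. Let $(b_j)$ be a dense sequence in $N$. Pass to a further subsequence, omitting at least one vector, for which $\|\sigma(b_j)\xi_i\|\leq2^{-i}$ whenever $j\leq i$. Let $V$ map the standard basis of $\ell^2$ to this subsequence. Each $\sigma(b_j)V$ is a Hilbert--Schmidt operator, and the statement follows by density.
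\end{proof}

We fix $\rho$, $\zeta$, $N$ and $V$, and put $J=N\cap N^*$, which is a non-unital $C^*$-subalgebra of $\B$. Call a projection $q\in B(\h)$ \textit{admissible} if $\sigma(b)q$ is compact for all $b\in J$. By Lemma \ref{glimm}, $q$ is admissible whenever its range lies in the sum of $V\ell^2$ and a finite dimensional subspace.

\begin{lemma}\label{interp}
Let $q$ be admissible and $x\in K(\h)$.
\begin{enumerate}
\item For every $\varepsilon>0$ there is $b\in J$ with $\|b\|\leq\|x\|$ and $\|(\sigma(b)-x)q\|<\varepsilon$. If $x$ is self-adjoint, $b$ can be taken self-adjoint.
\item There is $b\in J$ with $\sigma(b)q=xq$ and $\|b\|\leq2\|xq\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that $\sigma(J)$ is strongly dense in $B(\h)$. Let $(e_\beta)$ be an increasing right approximate unit of positive contractions in $N$, and let $e$ be the strong limit of $\sigma(e_\beta)$. Then $\sigma(b)(1-e)=0$ for all $b\in N$. Suppose that $\eta$ is a unit vector in the range of $1-e$. The state $\langle\sigma(\cdot)\eta,\eta\rangle$ vanishes on $N+N^*$, so by (K) it equals $\langle\rho(\cdot)\zeta,\zeta\rangle$. This is impossible, because $\sigma$ and $\rho$ are inequivalent irreducible representations. Thus $e=1$. For every $b\in\B$ we have $e_\beta be_\beta\in J$ and $\sigma(e_\beta be_\beta)\rightarrow\sigma(b)$ strongly. Since $\sigma$ is irreducible, the density follows.

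By Kaplansky's theorem there is a net $b_\alpha\in J$ with $\|b_\alpha\|\leq\|x\|$ and $\sigma(b_\alpha)\rightarrow x$ strongly, self-adjoint if $x$ is. The operators $\sigma(b_\alpha)q$ and $xq$ are compact, the net is bounded, and the dual of $K(\h)$ is the trace class. So $\sigma(b_\alpha)q\rightarrow xq$ in the weak topology of the Banach space $K(\h)$. By Mazur's theorem, a convex combination of the $b_\alpha$ satisfies (1).

For (2), apply (1) to $xq$ to get $b_1\in J$ with $\|b_1\|\leq\|xq\|$ and $\|xq-\sigma(b_1)q\|\leq\frac12\|xq\|$. The remainder is compact, so we can repeat the argument with it. We obtain $b_k\in J$ with $\|b_k\|\leq2^{1-k}\|xq\|$, and $b=\sum_kb_k$ satisfies $\sigma(b)q=xq$.
\end{proof}

\begin{lemma}\label{rotate}
Let $V_1,V_2:\ell^2\rightarrow\h$ be isometries such that $V_1-V$ and $V_2-V$ are compact. For every $\varepsilon>0$ there is a unitary $u\in1+J$ with $\|\sigma(u)V_1-V_2\|<\varepsilon$.
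\end{lemma}
\begin{proof}
If $X_i$ is a finite rank perturbation of $V$ close to $V_i$, then $X_i(X_i^*X_i)^{-1/2}$ is an isometry close to $V_i$ which is again a finite rank perturbation of $V$. So we may assume that $V_1=V_2=V$ on $E^\perp$ for some finite dimensional subspace $E\subset\ell^2$.

The finite dimensional space $L=V_1E+V_2E$ is orthogonal to $VE^\perp$. The isometry $V_1\xi\mapsto V_2\xi$, $\xi\in E$, extends to a unitary on $L$. Hence there is a self-adjoint operator $h$, vanishing on $L^\perp$, with $e^{ih}V_1=V_2$. The projection $q$ onto $L\oplus VE^\perp$ is admissible, commutes with $h$, and satisfies $qV_1=V_1$. By Lemma \ref{interp} there is a self-adjoint $b\in J$ with $\|(\sigma(b)-h)q\|<\varepsilon$. From
$$\big(e^{i\sigma(b)}-e^{ih}\big)q=i\int_0^1e^{i(1-t)\sigma(b)}\,(\sigma(b)-h)\,q\,e^{ith}\,dt$$
we see that $u=e^{ib}$ has the required property.
\end{proof}

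Define
$$\E=\{b\in\B:\sigma(b)V=Vd\text{ for some }d\in\K^+\},\qquad r(b)=V^*\sigma(b)V\quad(b\in\E).$$
Then $\E$ is a subalgebra of $\B$, and $r:\E\rightarrow\K^+$ is a unital contractive homomorphism.

\begin{lemma}\label{transfer}
The homomorphism $r$ is surjective. If $\D$ is logmodular in $\K^+$, then $r^{-1}(\D)$ is logmodular in $\B$.
\end{lemma}
\begin{proof}
Lemma \ref{interp}(2), applied with $q=VV^*$ and $x=TV^*$, gives the following:
\begin{equation}\label{lift}
\begin{gathered}
\text{for every compact }T:\ell^2\rightarrow\h\text{ there is }b\in J\\
\text{with }\sigma(b)V=T\text{ and }\|b\|\leq2\|T\|.
\end{gathered}
\end{equation}
Taking $T=Vd$ with $d\in K(\ell^2)$ shows that $r$ is surjective.

Let $w\in\B_{++}$ and $\alpha=\|\rho(w^{1/2})\zeta\|>0$. By (K) there is a unitary $u_0\in\B$ such that $c=u_0w^{1/2}$ satisfies $\rho(c)\zeta=\alpha\zeta$. Thus $c^*c=w$ and $c\in\alpha+N$. The operator $X=\sigma(c)V$ is bounded below, and $X-\alpha V$ is compact. Therefore $|X|$ is an invertible element of $\alpha+K(\ell^2)$, and $V_1=X|X|^{-1}$ is an isometry with $V_1-V$ compact.

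Choose $d_k\in\D^{-1}$ with $d_k^*d_k\rightarrow X^*X$. The scalar parts $\beta_k$ of $d_k$ satisfy $|\beta_k|\rightarrow\alpha$. Replacing $d_k$ by $(\alpha/\beta_k)d_k$, we may assume that $d_k\in\alpha+K(\ell^2)$. Then $|d_k|\rightarrow|X|$, and $V_{2,k}=Vd_k|d_k|^{-1}$ is an isometry with $V_{2,k}-V$ compact. By Lemma \ref{rotate} there are unitaries $u_k\in1+J$ with $\|\sigma(u_k)V_1-V_{2,k}\|\rightarrow0$. Put
$$T_k=Vd_k-\sigma(u_kc)V=V_{2,k}|d_k|-\sigma(u_k)V_1|X|.$$
The second expression shows that $\|T_k\|\rightarrow0$. The first shows that $T_k$ is compact, since $u_kc\in\alpha+N$. By (\ref{lift}) there are $b_k\in J$ with $\sigma(b_k)V=T_k$ and $\|b_k\|\rightarrow0$.

Let $g_k=u_kc+b_k$. Then $g_k^*g_k\rightarrow w$ and $\sigma(g_k)V=Vd_k$. Since $\|(u_kc)^{-1}\|=\|w^{-1/2}\|$ does not depend on $k$, the element $g_k$ is invertible in $\B$ for large $k$, and then $\sigma(g_k^{-1})V=Vd_k^{-1}$. Hence both $g_k$ and $g_k^{-1}$ belong to $r^{-1}(\D)$.
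\end{proof}

We can now put the two constructions together.

\begin{theorem}\label{main}
Let $\B$ be a separable unital $C^*$-algebra, let $\sigma$ be an irreducible representation of $\B$ on an infinite dimensional Hilbert space, and let $n\geq1$. To every unital subalgebra $\C\subseteq M_n(\CC)$ one can assign a logmodular subalgebra $\A(\C)$ of $\B$ in such a way that:
\begin{enumerate}
\item $\C\mapsto\A(\C)$ is an order isomorphism onto the set of all subalgebras of $\B$ lying between $\A(\CC1)$ and $\A(M_n(\CC))$;
\item the restriction of $\sigma(\A(\C))$ to one of its invariant subspaces has $\C$ as a corner;
\item the proper invariant subspaces of $\sigma(\A(\C))$ form a lattice isomorphic to $\Lat\C$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Theorem \ref{corner} to $M_n(\CC)$, and identify $\CC^n\otimes\ell^2(I)$ with $\ell^2$. The algebras $\widehat\C$ are then logmodular subalgebras of $\K^+$. Put $\A(\C)=r^{-1}(\widehat\C)$. By Lemma \ref{transfer} this algebra is logmodular in $\B$, and $r(\A(\C))=\widehat\C$. Since $r$ is the restriction of $\sigma$ to the invariant subspace $V\ell^2$, this proves (2).

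By the open mapping theorem, $\D\mapsto r^{-1}(\D)$ is an order isomorphism from the subalgebras of $\K^+$ onto the subalgebras of $\E$ containing $\ker r$. Hence (1) follows from Lemma \ref{interval}.

By Lemma \ref{lattice}, the invariant subspaces of $\sigma(\A(\C))$ contained in $V\ell^2$ are exactly the spaces $V\widehat M$ with $M\in\Lat\C$. All of them are proper, because $V$ is not surjective. To prove (3) it remains to show that every $\eta\notin V\ell^2$ is a cyclic vector. Given $\eta'\in\h$, choose an operator $x$ of rank at most one with $xV=0$ and $x\eta=\eta'$. The projection $q$ onto $V\ell^2+\CC\eta$ is admissible, so by Lemma \ref{interp} there is $b\in J$ with $\sigma(b)q=xq$. Then $\sigma(b)V=0$, so $b\in\ker r\subseteq\A(\C)$, and $\sigma(b)\eta=\eta'$.
\end{proof}

Theorem \ref{main} and the finite dimensional theorem of \cite{Ju} together determine when logmodularity implies triangularity.

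\begin{corollary}\label{dichotomy}
For a separable unital $C^*$-algebra $\B$ the following are equivalent.
\begin{enumerate}
\item Every irreducible representation of $\B$ is finite dimensional.
\item For every logmodular subalgebra $\A\subseteq\B$ and every irreducible representation $\sigma$ of $\B$, the lattice $\Lat\sigma(\A)$ is totally ordered.
\item For all such $\A$ and $\sigma$, the projections onto the invariant subspaces of $\sigma(\A)$ commute.
\end{enumerate}
\end{corollary}
\begin{proof}
Assume (1), so that $\sigma(\B)=M_n(\CC)$ for some $n$. A positive invertible matrix is the exponential of a self-adjoint one, so it lifts to $\B_{++}$. Therefore $\sigma(\A)$ is logmodular in $M_n(\CC)$. By \cite{Ju} it is unitarily equivalent to an algebra of block upper triangular matrices, and (2) follows. Clearly (2) implies (3).

If (1) fails, apply Theorem \ref{main} to $\C=\CC1\subset M_2(\CC)$. Take two lines $M_1,M_2\subset\CC^2$ that are neither equal nor orthogonal. The projections onto $\widehat M_1$ and $\widehat M_2$ contain the projections onto $M_1$ and $M_2$ as their direct summands in the block $o$, so they do not commute. Hence neither do the projections onto the invariant subspaces $V\widehat M_1$ and $V\widehat M_2$, and (3) fails.
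\end{proof}

Separability of $\B$ cannot be omitted from Theorem \ref{main}. Indeed, by \cite{BK} the invariant subspaces of a logmodular subalgebra of $B(\ell^2)$ are always totally ordered.

\end{document}
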